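\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered]{algorithm2e}
\usepackage{hyperref}

\SetKw{KwLet}{let}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the $3/2$ Bound for Sorting with Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the task of sorting $n$ items, up to an error threshold, when each item is
described by an interval and its exact value can be bought with a query.
Halldórsson and de Lima gave a randomized algorithm with the optimal query-competitive
ratio $3/2$ for uniform query costs, and a second one with ratio about $1.7698$ for
arbitrary costs.

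We obtain both bounds from one short argument, which gives $3/2$ for arbitrary costs and
every threshold.
The algorithm takes a minimum-norm point of the vertex cover polytope, rounds it by
sampling covers in pairs, and makes two rounds of queries.
Its analysis has no case distinctions and uses no structural property of the dependency
graph.
We also show how to implement it in polynomial time.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Data that must be sorted are often known only approximately.
A replicated database, for example, may store a range for each item and contact the source
only when the range is too coarse~\cite{olston}.
Such requests are expensive, and many of them are unnecessary, because two items with
distant ranges can be compared as they stand.

In \textbf{sorting with uncertainty}, every item comes with an interval containing its
value, and a \textbf{query} reveals the value at a known cost.
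An algorithm makes queries until it can guarantee an ordering in which no inversion exceeds
a given threshold.
Its benchmark is the cheapest set of queries that gives such a guarantee, chosen with full
knowledge of the values.
A randomized algorithm is \textbf{$\alpha$-query-competitive} if, on every input fixed
before its coins are tossed, its expected cost is at most $\alpha$ times that benchmark.

No deterministic algorithm has ratio below $2$.
The central result of Halldórsson and de Lima~\cite{hl} is that randomization does better.
They achieve the optimal ratio $3/2$ for uniform costs~\cite[Theorem~15]{hl}, and the ratio
$1+\frac{4}{3\sqrt3}\approx 1.7698$ for arbitrary costs~\cite[Theorem~24]{hl}.

\paragraph{\bf Our contribution}
We give a $3/2$-query-competitive algorithm for arbitrary costs and every threshold
(Theorem~\ref{thm:main}).
This implies both bounds above.
To our knowledge, the optimal ratio for arbitrary costs was not known before.

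Our main aim is a simpler proof.
For uniform costs, the analysis in~\cite{hl} follows the algorithm from left to right,
groups the intervals into sets of size at most three, and examines each kind of set.
For arbitrary costs, it removes triangles by the local ratio technique, uses the fact that
what remains consists of caterpillars, and shares costs between consecutive random trials.
We replace these arguments by two lemmas of a few lines each, valid in every graph with
nonnegative vertex costs $w$:
\begin{enumerate}
 \item[(i)] if $x$ minimizes $\sum_i w_ix_i^2$ over the vertex cover polytope, then
 $\sum_{i\notin Q}w_ix_i^2\le w(Q)/4$ for every vertex cover $Q$;
 \item[(ii)] some random vertex cover contains each vertex $i$ with probability at most
 $2x_i^2$.
\end{enumerate}
Querying this random cover wastes at most half the optimum cost in expectation, and no later
query is wasted.

The proof of the ratio is self-contained.
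Our algorithm differs from those of~\cite{hl}: it needs only two rounds of queries, but it
solves a convex quadratic program, whereas theirs are combinatorial.
We do not revisit the other topics of~\cite{hl}, such as deterministic bounds for special
instances and advice complexity.

\paragraph{\bf Related work}
The query model goes back to Kahan~\cite{kahan}.
The dependency graph and the plan of querying a vertex cover before the forced items come
from~\cite{hl}, where a minimum-cost cover is used to get ratio~$2$.
Bampis {\em et al.}~\cite{bampis} developed this plan for orienting graphs and hypergraphs
whose values follow known distributions, and Erlebach {\em et al.}~\cite{predictions}
studied those problems with predictions.

Megow, Mei{\ss}ner and Skutella~\cite{mms} obtained the randomized ratio $1+1/\sqrt2$ for
minimum spanning trees through a connection with online bipartite vertex cover.
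Like them, we bound the probability of querying each element outside the optimum.
For spanning trees, the ratio $3/2$ has been reached on cacti by Mathwieser and
\c{C}ela~\cite{cacti}, and on further classes with unit costs by Ghasemi
Nezhad~\cite{beyond}.

The tools behind (i) and (ii) are classical.
The first uses the optimality condition for the nearest point of a polytope; see
Wolfe~\cite{wolfe}.
Feng, Niazadeh and Saberi~\cite{fns} also use a convex program to hedge against an unknown
second stage, in a matching problem.
The second uses the win-by-two rule of tennis, that is, von Neumann's pairing of coin
tosses~\cite{neumann} with the stopping condition reversed.
That the rule preserves vertex covers is a variant of the closure of $2$-SAT solutions
under majority~\cite{schaefer}.

\paragraph{\bf Organization of the paper}
Section~\ref{sec:sorting} defines the problem and reduces it to the choice of a vertex
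cover.
Section~\ref{sec:rand} contains the algorithm and its analysis.
Section~\ref{sec:time} deals with the running time.

\section{Sorting with Uncertainty}
\label{sec:sorting}

Each item $i\in[n]$ has a hidden value $v_i$ in a given interval $I_i=[\ell_i,r_i]$, and a
query cost $w_i\ge0$.
We write $w(X)=\sum_{i\in X}w_i$.
Querying $i$ shrinks its interval to the point $[v_i,v_i]$.
Given a threshold $\delta\ge0$, we seek an ordering in which $v_i\le v_j+\delta$ whenever
$i$ precedes $j$.
A set $Q\subseteq[n]$ is \textbf{feasible} if, after $Q$ is queried, some ordering has this
property for all choices of values in the current intervals.
The least cost of a feasible set is denoted by $\opt$.

\begin{definition}
Intervals $[\ell,r]$ and $[\ell',r']$ are \textbf{dependent} if $r-\ell'>\delta$ and
$r'-\ell>\delta$.
Two distinct items are dependent if their current intervals are.
The \textbf{dependency graph} $G$ has vertex set $[n]$, and its edges are the pairs that are
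dependent before any query.
\end{definition}

Shrinking an interval cannot create a dependency, and two points are never dependent.
The next two lemmas are essentially in~\cite{hl}; we prove them in the form we need.

\begin{lemma}
\label{lem:feasible}
A set $Q$ is feasible if and only if no two items are dependent after $Q$ is queried.
In particular, every feasible set is a vertex cover of $G$.
\end{lemma}

\begin{proof}
In terms of the current endpoints, we need an ordering with $r_i-\ell_j\le\delta$ whenever
$i$ precedes~$j$.
A dependent pair violates this in both orders.
If there is no such pair, sort the items by their midpoints.
When $i$ precedes $j$ we then have $r_i-\ell_j\le r_j-\ell_i$, and the smaller of these two
numbers is at most~$\delta$.
\qed
\end{proof}

\begin{lemma}
\label{lem:forced}
Query a vertex cover $S$ of $G$, and let $M$ be the set of unqueried items that still belong
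to a dependent pair.
Then $S\cup M$ is feasible, and $M$ is contained in every feasible set.
\end{lemma}

\begin{proof}
Once $S\cup M$ is queried, its items are points and the other items belong to no dependent
pair.
So $S\cup M$ is feasible.

Let $j\in M$ be dependent with $i$ after $S$ is queried.
Then $ij$ is an edge of $G$, so $i\in S$, and $I_j$ is dependent with $[v_i,v_i]$.
The interval of $i$ contains $v_i$ whether or not $i$ is queried.
Hence every query set that omits $j$ leaves $i$ and $j$ dependent.
\qed
\end{proof}

\section{An Optimal Randomized Algorithm for Arbitrary Query Costs}
\label{sec:rand}

We first recall why $3/2$ is the right target.

\begin{lemma}[\cite{hl}]
\label{lem:lower}
For every $\delta\ge0$, no randomized algorithm has query-competitive ratio below $3/2$,
even with uniform costs.
\end{lemma}

\begin{proof}
Let $a>\delta$, and give unit costs to the dependent intervals $[0,3a]$ and $[a,4a]$.
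The values are either $(2a,4a)$ or $(0,2a)$.
In both inputs $\opt=1$, but an algorithm whose first query returns $2a$ needs a second one.
The first query has the same distribution in both inputs, so in one of them it returns $2a$
with probability at least~$1/2$.
\qed
\end{proof}

For the upper bound, Lemma~\ref{lem:forced} tells us to look for a random vertex cover that
has little cost outside any fixed vertex cover.
The \textbf{marginals} of a random set $C\subseteq[n]$ are the numbers $\Pr[i\in C]$.
Let $P$ be the convex hull of the incidence vectors of the vertex covers of $G$.
Equivalently, $P$ consists of the marginal vectors of random vertex covers.
It is nonempty and compact, so the minimum in the next lemma is attained.

\begin{lemma}
\label{lem:norm}
If $x$ minimizes $\sum_i w_ix_i^2$ over $P$, then every vertex cover $Q$ satisfies
$\sum_{i\notin Q}w_ix_i^2\le w(Q)/4$.
\end{lemma}

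\begin{proof}
Let $q$ be the incidence vector of $Q$.
The segment from $x$ to $q$ lies in $P$, so the derivative of the objective at $x$ in the
direction $q-x$ is nonnegative: $\sum_i w_ix_i(q_i-x_i)\ge0$.
Rearranging,
\[
 \sum_{i\notin Q}w_ix_i^2\;\le\;\sum_{i\in Q}w_ix_i(1-x_i)\;\le\;\frac{w(Q)}{4}.
\]
\qed
\end{proof}

We now round $x$.
All vertices start out undecided.
In each \textbf{trial} we draw two fresh, independent vertex covers $A$ and $B$, both with
marginals $x$.
An undecided vertex is \textbf{accepted} if it lies in both covers and \textbf{rejected} if
it lies in neither; otherwise it waits for the next trial.
Decisions are final, and the trials involve no queries.

\begin{lemma}
\label{lem:round}
With probability $1$ all vertices are decided after finitely many trials.
The set $S$ of accepted vertices is a vertex cover, and for every $i$,
\[
 \Pr[i\in S]\;=\;\frac{x_i^2}{x_i^2+(1-x_i)^2}\;\le\;2x_i^2 .
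\]
\end{lemma}

\begin{proof}
A trial accepts an undecided vertex $i$ with probability $x_i^2$ and rejects it with
probability $(1-x_i)^2$.
The sum of these is at least $1/2$, which gives termination and the displayed formula.

Suppose that both ends of an edge $ij$ are rejected, $i$ no later than $j$.
In the trial that rejects $i$, both covers omit $i$, so both contain $j$.
That trial accepts $j$, a contradiction.
\qed
\end{proof}

The whole procedure is listed as Algorithm~\ref{alg:main}.

\begin{algorithm}[!ht]
\SetAlgoNoEnd
\KwIn{$(I_1,\ldots,I_n,w,\delta)$}
\KwLet $x$ minimize $\sum_i w_ix_i^2$ over $P$\;
run trials until all vertices are decided, and \KwLet $S$ be the accepted ones\;
query $S$\;
\KwLet $M$ be the set of unqueried items that belong to a dependent pair\;
query $M$\;
output the items in order of their current midpoints\;
\vspace{0.2cm}
\caption{\label{alg:main} Sorting with two rounds of queries.}
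\end{algorithm}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:main} is $3/2$-query-competitive for arbitrary query costs and every
$\delta\ge0$.
\end{theorem}

\begin{proof}
Let $Q$ be a feasible set of cost $\opt$.
It does not depend on the coins, and it is a vertex cover by Lemma~\ref{lem:feasible}.
Since $S$ is a vertex cover, Lemma~\ref{lem:forced} shows that $S\cup M$ is feasible and
that $M\subseteq Q$.
The output is therefore correct, as in the proof of Lemma~\ref{lem:feasible}, and
Lemmas~\ref{lem:round} and~\ref{lem:norm} give
\[
 \E[w(S\cup M)]
 \;\le\; w(Q)+\sum_{i\notin Q}w_i\Pr[i\in S]
 \;\le\; w(Q)+2\sum_{i\notin Q}w_ix_i^2
 \;\le\; \frac32\,\opt .
\]
\qed
\end{proof}

The ratio is optimal by Lemma~\ref{lem:lower}.
As an illustration, let $G$ be a single edge with positive costs $w_1,w_2$.
Then $x=(w_2,w_1)/(w_1+w_2)$, and item~$1$ is queried in the first round with probability
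$w_2^2/(w_1^2+w_2^2)$.
If $Q=\{2\}$, the expected waste is $w_1w_2^2/(w_1^2+w_2^2)\le w_2/2$, with equality when
the costs are equal.

Nothing above uses the structure of $G$.
The ratio $3/2$ therefore also holds for the graph orientation problem~\cite{bampis} with
adversarial values, in which only a prescribed set of pairs has to be compared: restrict the
dependency relation to those pairs.
We make no claim about running time in that generality.

\section{Polynomial Running Time}
\label{sec:time}

For sorting, the polytope $P$ has a short description.
It is a special case of the description of the stable set polytope of a perfect graph by
clique inequalities~\cite{chvatal}.
We give the standard direct argument, because it also provides a sampler.
The vertex order is the one behind~\cite[Lemma~14]{hl}.
We assume rational input, and count the toss of a coin with rational bias as one step.

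Number the items so that $r_1\ge\cdots\ge r_n$, and let $N_i$ be the set of neighbors $j$ of
$i$ in $G$ with $j<i$.

\begin{lemma}
\label{lem:polytope}
A vector $z\in[0,1]^n$ lies in $P$ if and only if
\begin{equation}
\label{eq:clique}
 \sum_{j\in N_i\cup\{i\}}(1-z_j)\le1\qquad\text{for all } i\in[n].
\end{equation}
Given a rational $z\in P$, a vertex cover with marginals $z$ can be drawn in polynomial time.
\end{lemma}

\begin{proof}
For distinct $j,k\in N_i$ we have $r_j-\ell_k\ge r_i-\ell_k>\delta$, and likewise with $j$
and $k$ exchanged.
Thus $N_i\cup\{i\}$ is a clique.
A vertex cover omits at most one vertex of a clique, so~\eqref{eq:clique} holds on $P$.

Conversely, let $z$ satisfy~\eqref{eq:clique}, and put
$d_i=1-\sum_{j\in N_i}(1-z_j)$, so that $d_i\ge1-z_i$.
Process $i=1,\ldots,n$ in turn.
If some vertex of $N_i$ has been omitted, keep $i$.
Otherwise omit $i$ with probability $(1-z_i)/d_i$, where $0/0=0$.
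The kept vertices form a vertex cover.
By induction, each $j\in N_i$ is omitted with probability $1-z_j$.
These events are disjoint because $N_i$ is a clique, so with probability $d_i$ none of them
occurs.
Hence $i$ is omitted with probability $1-z_i$.
\qed
\end{proof}

We also use the theorem of Kozlov, Tarasov and Khachiyan~\cite{ktk}: for a convex quadratic
function with rational coefficients and a nonempty polytope given by rational inequalities,
an exact rational minimizer can be computed in polynomial time.

\begin{theorem}
Sorting with uncertainty admits a polynomial-time randomized $3/2$-query-competitive
algorithm for arbitrary query costs and every $\delta\ge0$.
\end{theorem}

\begin{proof}
Compute $x$ by applying~\cite{ktk} to the description in Lemma~\ref{lem:polytope}, and set
$y_i=x_i^2/(x_i^2+(1-x_i)^2)$.
Lemma~\ref{lem:round} shows that $y\in P$.
In place of the trials, draw a vertex cover $S$ with marginals $y$ by
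Lemma~\ref{lem:polytope}, and then continue as in Algorithm~\ref{alg:main}.
The proof of Theorem~\ref{thm:main} is unchanged, since it uses only that $S$ is a vertex
cover with these marginals.
\qed
\end{proof}

\end{document}
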